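\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Bp}{B_{\ell_p^n}}
\newcommand{\Bq}{B_{\ell_q^n}}
\newcommand{\Kpq}{K(B_{\ell_p^n},B_{\ell_q^n})}

\begin{document}

\title{An elementary approach to the mixed Bohr radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bohr radius, power series, homogeneous polynomials}
\subjclass[2020]{32A05 (primary), 46G25 (secondary)}

\begin{abstract}
The mixed Bohr radius $\Kpq$ is the largest $\rho\ge0$ such that $\sum_\alpha|a_\alpha z^\alpha|\le 1$ on $\rho\Bq$ whenever the entire function $\sum_\alpha a_\alpha z^\alpha$ is bounded by $1$ on $\Bp$. Galicer, Mansilla and Muro found its order as $n\to\infty$ for all $1\le p,q\le\infty$.

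We give a short, self-contained proof of their theorem. All the lower bounds come from one weighted H\"older inequality and a product of geometric series. All the upper bounds come from one random multilinear form on Euclidean space.
\end{abstract}

\maketitle

\section{Introduction}

Bohr's work on the absolute convergence of Dirichlet series \cite{Bohr13} led him to compare a power series with the sum of the moduli of its terms. The outcome, in the sharp form due to M.~Riesz, Schur and F.~Wiener, is \emph{Bohr's inequality} \cite{Bohr14}: if $\sum_k a_kz^k$ is bounded by $1$ on the unit disk, then $\sum_k|a_k|3^{-k}\le1$, and the radius $\frac13$ is optimal.

The same question in several variables was studied by Boas and Khavinson \cite{BK}, Aizenberg \cite{Aiz} and Boas \cite{Boas}. Let $\Bp$ be the closed unit ball of the complex space $\ell_p^n$. The \emph{mixed Bohr radius} $\Kpq$ is the largest $\rho\ge 0$ such that
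\[
\sup_{z\in\rho\Bq}\sum_\alpha|a_\alpha z^\alpha|\le\sup_{z\in\Bp}|f(z)|
\]
for all entire functions $f(z)=\sum_\alpha a_\alpha z^\alpha$ on $\CC^n$. When $p=q$ this is the usual Bohr radius $K(\Bp)$.

Defant, Frerick, Ortega-Cerd\`a, Ouna\"ies and Seip found the order of $K(\Bp)$ for $p=\infty$ by means of the hypercontractive Bohnenblust--Hille inequality. Defant and Frerick settled the remaining exponents using local Banach space theory.

\begin{theorem}[\cite{DFOOS,DF}]\label{diagonal}
If $1\le p\le\infty$, then $K(\Bp)\sim\big(\frac{\log n}{n}\big)^{1-1/\min\{p,2\}}$.
\end{theorem}

Bayart, Defant and Schl\"uters \cite{BDS} later gave a much more elementary proof of the lower bound. The mixed problem was solved by Galicer, Mansilla and Muro, and the purpose of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.2]{GMM}}]\label{main}
For $1\le p\le\infty$ and $1<q\le\infty$,
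\[
\Kpq\sim
\begin{cases}
1 & \text{if (I): } p\ge2 \text{ and } \frac12+\frac1p\le\frac1q,\\[6pt]
\dfrac{\sqrt{\log n}}{n^{\frac12+\frac1p-\frac1q}} & \text{if (II): } p\ge 2 \text{ and } \frac12+\frac1p>\frac1q,\\[12pt]
\dfrac{(\log n)^{1-\frac1p}}{n^{1-\frac1q}} & \text{if (III): } p\le2 .
\end{cases}
\]
Moreover, $K(\Bp,B_{\ell_1^n})\sim1$ for all $1\le p\le\infty$.
\end{theorem}

In the arXiv version of \cite{GMM} the line $\frac12+\frac1p=\frac1q$ is listed in both (I) and (II). It belongs to (I), as the proof there shows. Case (III) is displayed there for $q\le2$ but proved for all $q>1$, and we treat the full range.

The proof in \cite{GMM} takes its upper bounds from Bayart's estimates for random polynomials on $\ell_p^n$ \cite{Bay12}. Its lower bounds use different tools in different ranges. The case $q=1$ rests on \cite{Aiz}, and the case $p\le q$ on Theorem~\ref{diagonal}. For $1<q\le p\le2$, a sum of negative powers of multinomial coefficients is estimated in three ranges of the degree. For $p\ge2$, the argument invokes theorems on sets of monomial convergence from \cite{DMP} and \cite{BDFMS}.

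Galicer, Mansilla, Muro and Sevilla-Peris \cite{GMMS} reproved the lower bound for $p\le2$. They deduce it from their results on monomial convergence in $\ell_p$, which depend on splitting multi-indices into even and tetrahedral parts. The recent preprint \cite{Lor} recovers lower estimates of the form (II) within a study of monomial convergence in Lorentz spaces. The vector-valued extension of Allu and Biswas \cite{AB} relies on the multinomial estimate of \cite{GMM}.

Our proof treats the three regions together. Throughout the paper we put
\[
r=\min\{p,2\},\qquad \frac1r+\frac1s=1,\qquad \gamma=\frac1s+\frac1p-\frac1q .
\]
Thus $\gamma=\frac12+\frac1p-\frac1q$ for $p\ge2$, and $\gamma=1-\frac1q$ for $p\le2$. Theorem~\ref{main}, including the case $q=1$, says exactly that
\begin{equation}\label{unified}
\Kpq\sim1\quad\text{if }\gamma\le0,
\qquad
\Kpq\sim\frac{(\log n)^{1/s}}{n^{\gamma}}\quad\text{if }\gamma>0 .
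\end{equation}

For the lower bound we write a point as a coordinatewise product $uv$ with $u\in\Bp$, and only then apply H\"older's inequality, with exponents $r$ and $s$. For $p>1$ this shows that the Bohr inequality holds at $uv/18$ as soon as $0\le v_k<1$ and
\begin{equation}\label{criterion}
\|v\|_\infty^s\prod_{k=1}^n\frac1{1-v_k^s}\le1 .
\end{equation}
This condition involves neither the degree nor any multinomial coefficient, and one computation checks it in all three regions. For the upper bound we evaluate a random multilinear form on disjoint blocks of variables. The arithmetic--geometric mean inequality then gives the correct dependence on $p$, so the probabilistic estimate is needed only for the Euclidean norm. We use nothing beyond textbook inequalities. In particular, Theorem~\ref{diagonal} is obtained as a special case.

Several ingredients are known. The closest earlier argument is the proof of \cite[Theorem~3.2]{BDS}, which corresponds to $v=(1,\dots,1)$. Up to constants and notation, our Lemma~\ref{rows} is implicit in that proof for $p\le2$, and is a form of \cite[Lemma~2.5]{BDFMS} for $p\ge2$. We prove it in full. Applying the Cauchy--Schwarz inequality against a product of geometric series goes back to Bohr \cite{Bohr13}, and on the polydisk it is combined with mixed-norm inequalities in \cite{BDFMS}. Factorizations of the point are used in \cite{DMP,GMM} to pass to the polydisk when $p\ge 2$. What we add is that the single weighted estimate of Lemma~\ref{weighted}, with a single choice of weight, replaces both the combinatorial analysis and the theory of monomial convergence.

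Section~\ref{prelim} fixes the notation and proves two classical lemmas. The upper bounds are established in Section~\ref{upper} and the lower bounds in Section~\ref{lower}.

\section{Preliminaries}\label{prelim}

We assume $n\ge2$. The notation $A_n\sim B_n$ means that $A_n/B_n$ lies between two positive constants that depend only on $p$ and $q$. We use the conventions $1/\infty=0$ and $0^0=1$, and write $\gamma_+=\max\{\gamma,0\}$. Products, powers and inequalities of vectors are understood coordinatewise. Recall that
\begin{equation}\label{norms}
\|x\|_a\le d^{\,\max\{\frac1a-\frac1b,\,0\}}\,\|x\|_b\qquad(x\in\CC^d,\ 1\le a,b\le\infty).
\end{equation}

For $\alpha\in\NN_0^n$ let $|\alpha|=\sum_j\alpha_j$ and $z^\alpha=\prod_jz_j^{\alpha_j}$. Given an entire function $f=\sum_\alpha a_\alpha z^\alpha$, we write
\[
\|f\|=\sup_{z\in\Bp}|f(z)|,\qquad M_f(z)=\sum_\alpha|a_\alpha z^\alpha| .
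\]
Since $M_f(z)$ depends only on the moduli of the coordinates, it is enough to estimate it for $z\ge0$.

The first lemma is the usual reduction to homogeneous polynomials; see \cite{BK,DGM}.

\begin{lemma}\label{wiener}
Let $\rho>0$. Suppose that $M_P(\rho z)\le\|P\|$ for all $z\in\Bq$ and all homogeneous polynomials $P$ of positive degree. Then $\Kpq\ge\rho/3$.
\end{lemma}

\begin{proof}
If $\sum_jg_j\lambda^j$ is bounded by $1$ on the unit disk and $m\ge1$, then averaging over the $m$-th roots of unity shows that $\sum_jg_{jm}\lambda^j$ is also bounded by $1$. The Schwarz--Pick lemma gives Wiener's inequality $|g_m|\le1-|g_0|^2$.

Now let $\|f\|\le1$ and write $f=a_0+\sum_{m\ge1}P_m$, where $P_m$ is $m$-homogeneous. Applying Wiener's inequality to $\lambda\mapsto f(\lambda w)$ for each $w\in\Bp$, we get $\|P_m\|\le1-|a_0|^2$. Hence, for $z\in\Bq$,
\[
M_f(\rho z/3)\le|a_0|+\sum_{m\ge1}3^{-m}\|P_m\|\le|a_0|+\frac{1-|a_0|^2}2\le1 .\qedhere
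\]
\end{proof}

The second lemma is a Khinchin inequality on the torus $\TT^n$ with its normalized measure. It holds with the better constant $2^{d/2}$ \cite{Bay02}, but the classical fourth moment argument is enough here.

\begin{lemma}\label{khinchin}
Every $d$-homogeneous polynomial $Q$ satisfies $\|Q\|_{L^2(\TT^n)}\le2^d\|Q\|_{L^1(\TT^n)}$.
\end{lemma}

\begin{proof}
Let $Q=\sum_\beta c_\beta z^\beta$. If $|\alpha|=2d$, the coefficient of $z^\alpha$ in $Q^2$ is a sum of at most $\prod_j(\alpha_j+1)\le2^{|\alpha|}=4^d$ products $c_\beta c_{\alpha-\beta}$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\|Q\|_{L^4}^4=\|Q^2\|_{L^2}^2\le4^d\sum_{\beta,\beta'}|c_\beta c_{\beta'}|^2=4^d\|Q\|_{L^2}^4 .
\]
H\"older's inequality then gives $\|Q\|_{L^2}^6\le\|Q\|_{L^1}^2\|Q\|_{L^4}^4\le4^d\|Q\|_{L^1}^2\|Q\|_{L^2}^4$.
\end{proof}

\section{Upper bounds}\label{upper}

We need a crude form of the Euclidean Kahane--Salem--Zygmund inequality; compare \cite{MT}. A loss that is exponential in the degree does no harm, so the standard net argument suffices.

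\begin{lemma}\label{signs}
For all $m,d\ge1$ there are signs $\varepsilon_{i_1,\dots,i_m}=\pm1$ such that the form
\[
T(x^{(1)},\dots,x^{(m)})=\sum_{i_1,\dots,i_m=1}^d\varepsilon_{i_1,\dots,i_m}\,x^{(1)}_{i_1}\cdots x^{(m)}_{i_m}
\]
satisfies $|T(x^{(1)},\dots,x^{(m)})|\le3\sqrt{md}\;4^m\prod_j\|x^{(j)}\|_2$ for all $x^{(1)},\dots,x^{(m)}\in\CC^d$.
\end{lemma}

\begin{proof}
Let $E$ be a maximal $\frac12$-separated subset of the Euclidean unit ball of $\RR^d$. Comparing volumes gives $|E|\le5^d$. Every point of the ball is within $\frac12$ of $E$, so each linear functional $\varphi$ on $\RR^d$ has norm at most $2\max_E|\varphi|$.

Choose the signs independently and uniformly. Hoeffding's inequality \cite{Hoe} states that $\mathbb P(|\sum_i\varepsilon_ic_i|>t)\le2e^{-t^2/2}$ for $t>0$ and real $c_i$ with $\sum_ic_i^2\le1$. It applies to the value of $T$ at each point of $E^m$. Since $2\cdot5^{md}e^{-9md/2}<1$, some choice of signs gives $|T|\le3\sqrt{md}$ on all of $E^m$. Passing from $E$ to the real unit ball, one argument at a time, costs a factor $2^m$. Splitting each argument into its real and imaginary parts costs another factor $2^m$.
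\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main}]
Write $K=\Kpq$. The function $f(z)=z_1$ shows that $K\le1$, which settles the case $\gamma\le0$.

Put $m=\lceil\log n\rceil$ and $d=\lfloor n/m\rfloor$, so that $n/2\le md\le n$. Divide the first $md$ coordinates of $z\in\CC^n$ into blocks $z^{(1)},\dots,z^{(m)}$ of length $d$. Let $P(z)=T(z^{(1)},\dots,z^{(m)})$, with $T$ as in Lemma~\ref{signs}. For $z\in\Bp$, inequality \eqref{norms} and the arithmetic--geometric mean inequality give
\[
\prod_{j=1}^m\|z^{(j)}\|_2\le d^{\,m(\frac1r-\frac1p)}\prod_{j=1}^m\|z^{(j)}\|_p\le\big(d^{\frac1r}(md)^{-\frac1p}\big)^m .
\]
On the other hand, $P$ consists of $d^m$ distinct monomials with coefficients $\pm1$. Evaluating $M_P$ at the point $Kn^{-1/q}(1,\dots,1)$ of $K\Bq$, we obtain
\[
\big(Kd\,n^{-\frac1q}\big)^m\le\|P\|\le3\sqrt n\,\big(4d^{\frac1r}(md)^{-\frac1p}\big)^m .
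\]
Take $m$-th roots. Since $(3\sqrt n)^{1/m}\le3\sqrt e<5$ and $\frac1s+\frac1p\le1$,
\begin{equation}\label{upperbound}
K\le20\,m^{\frac1s}\,n^{\frac1q}\,(md)^{-\frac1s-\frac1p}\le40\,\frac{(1+\log n)^{1/s}}{n^\gamma}.
\end{equation}
This is the upper bound in \eqref{unified} for $\gamma>0$.
\end{proof}

\section{Lower bounds}\label{lower}

We begin with an estimate for the coefficients of the gradient of a polynomial; compare \cite{BDS,BDFMS}. It does not involve $q$, and it is the only step at which $p\le2$ and $p\ge2$ are treated separately.

\begin{lemma}\label{rows}
Let $P$ be $m$-homogeneous, with $m\ge1$ and $\|P\|\le1$, and let $0\le u\in\Bp$. Write
\[
\partial_kP(z)=\sum_{|\beta|=m-1}c_{k,\beta}z^\beta,\qquad b_\beta=u^\beta\sum_{k=1}^nu_k|c_{k,\beta}| .
\]
Then $\|(b_\beta)_{|\beta|=m-1}\|_r\le6^m$.
\end{lemma}

\begin{proof}
For $w\in\Bp$ and $\theta\in\TT^n$, the function $\lambda\mapsto P(w+\lambda\theta u)$ is bounded by $2^m$ on the unit disk. Cauchy's inequality for its derivative at $0$ gives $|\sum_k\theta_ku_k\partial_kP(w)|\le2^m$. As $\theta$ is arbitrary,
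\begin{equation}\label{gradient}
\sum_{k=1}^nu_k|\partial_kP(w)|\le2^m\qquad(w\in\Bp).
\end{equation}

Suppose that $p\ge2$, so that $r=2$. The polynomial $Q_k(\zeta)=(\partial_kP)(u\zeta)$ has coefficients $c_{k,\beta}u^\beta$. The triangle inequality in $\ell_2$, Lemma~\ref{khinchin} and \eqref{gradient} give
\[
\|(b_\beta)\|_2\le\sum_ku_k\|Q_k\|_{L^2}\le2^{m-1}\int_{\TT^n}\sum_ku_k|Q_k(\zeta)|\,d\zeta\le4^m .
\]

Suppose that $p\le2$, so that $r=p$. Fix $\beta$ and choose $\theta\in\TT^n$ with $\theta_kc_{k,\beta}=|c_{k,\beta}|$ for all $k$. Then $\sum_ku_k|c_{k,\beta}|$ is the coefficient of $z^\beta$ in $\sum_k\theta_ku_k\partial_kP$, which is bounded by $2^m$ on $\Bp$. The polydisk with radii $w_j=(\beta_j/m)^{1/p}$ lies in $\Bp$, so Cauchy's inequality gives $w^\beta\sum_ku_k|c_{k,\beta}|\le2^m$. Since $\beta_j^{\beta_j}\ge\beta_j!$, it follows that
\[
\sum_{|\beta|=m-1}b_\beta^p
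\le2^{mp}\sum_{|\beta|=m-1}\Big(\frac{u^\beta}{w^\beta}\Big)^p
\le2^{mp}\sum_{\beta\in\NN_0^n}\prod_{j=1}^n\frac{(mu_j^p)^{\beta_j}}{\beta_j!}
=2^{mp}e^{m\|u\|_p^p}\le6^{mp}.\qedhere
\]
\end{proof}

The next lemma is the weighted estimate announced in the introduction. The factor $\|v\|_\infty$, which comes from the variable removed by differentiation, will produce the logarithm in Theorem~\ref{main}.

\begin{lemma}\label{weighted}
Let $P$ be $m$-homogeneous with $m\ge1$. If $0\le u\in\Bp$ and $v\ge0$, then
\[
M_P(uv)\le6^m\,\|P\|\;\|v\|_\infty\,\big\|(v^\beta)_{|\beta|=m-1}\big\|_s .
\]
\end{lemma}

\begin{proof}
Let $P=\sum_\alpha a_\alpha z^\alpha$ and assume $\|P\|=1$. Every $\alpha$ with $|\alpha|=m$ can be written as $\beta+e_k$, where $e_k$ is the $k$-th unit vector, and then $|c_{k,\beta}|=(\beta_k+1)|a_\alpha|\ge|a_\alpha|$. Therefore
\begin{equation}\label{peel}
M_P(uv)\le\sum_{|\beta|=m-1}\sum_{k=1}^n|c_{k,\beta}|\,u_kv_k\,u^\beta v^\beta\le\sum_{|\beta|=m-1}b_\beta\,\|v\|_\infty v^\beta .
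\end{equation}
Now apply H\"older's inequality and Lemma~\ref{rows}.
\end{proof}

\subsection{The case $q\le p$}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main} for $q\le p$]
If $p=1$, then $q=1$ and $s=\infty$. Lemma~\ref{weighted} with $v=(1,\dots,1)$ and Lemma~\ref{wiener} give $K(B_{\ell_1^n})\ge\frac1{18}$.

Let $p>1$, so that $2\le s<\infty$, and put
\[
N=n^{s\gamma_+},\qquad \rho=\Big(\frac{\log(eN)}{4N}\Big)^{1/s}.
\]
Given $0\le z\in\Bq$, factor it as
\[
z=uy,\qquad u=z^{q/p},\qquad y=z^{1-q/p},
\]
where $q/p$ means $1$ if $p=q=\infty$. Then $u\in\Bp$, and $\|y\|_t\le1$ for $\frac1t=\frac1q-\frac1p$. Since $\frac1s-\frac1t=\gamma$, inequality \eqref{norms} gives
\[
\|y\|_\infty\le1,\qquad \|y\|_s^s\le N .
\]
Take $v=\rho y$. We have $v_k^s\le\rho^s\le\frac14$, and $(1-x)^{-1}\le e^{2x}$ for $0\le x\le\frac12$. Hence
\[
\|v\|_\infty^s\sum_{\beta\in\NN_0^n}(v^\beta)^s
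=\|v\|_\infty^s\prod_{k=1}^n\frac1{1-v_k^s}
\le\rho^se^{2\rho^sN}
=\frac e4\cdot\frac{\log(eN)}{\sqrt{eN}}\le1 ,
\]
which is \eqref{criterion}. By Lemma~\ref{weighted}, $M_P(\rho z)=M_P(uv)\le6^m\|P\|$ for every $m\ge1$ and every $m$-homogeneous $P$. Lemma~\ref{wiener}, applied to $\rho/6$, yields
\begin{equation}\label{lowerbound}
\Kpq\ge\frac\rho{18}\ge\frac1{36}\,\frac{(1+s\gamma_+\log n)^{1/s}}{n^{\gamma_+}} .
\end{equation}
This is the lower bound in \eqref{unified}, both for $\gamma\le0$ and for $\gamma>0$.
\end{proof}

\subsection{The case $p<q$}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main} for $p<q$]
Here $\gamma>0$. As in \cite{GMM}, we use the inclusion $n^{\frac1q-\frac1p}\Bq\subset\Bp$. Together with the case $q=p$ just proved, it gives
\[
\Kpq\ge n^{\frac1q-\frac1p}K(\Bp)\ge\frac{n^{\frac1q-\frac1p}}{36}\Big(\frac{1+\log n}n\Big)^{1/s}=\frac1{36}\,\frac{(1+\log n)^{1/s}}{n^\gamma}.
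\]
The proof of Theorem~\ref{main} is complete.
\end{proof}

\begin{remark}
A small change makes the constants independent of $p$ and $q$, and so describes the passage between the two regimes of \eqref{unified}. There is an absolute constant $c>0$ such that, for all $n\ge2$ and $1\le p,q\le\infty$,
\[
cR\le\Kpq\le40R,\qquad\text{where } R=\min\Big\{1,\frac{(1+\log n)^{1/s}}{n^\gamma}\Big\}.
\]
Only the lower bound for $p>1$ and $q\le p$ remains to be checked. We order the variables, as in \cite{BDFMS}. Keep the factorization $z=uy$, assume $y_1\ge\dots\ge y_n$, and now take $\rho=4^{-1/s}R$, $v=\rho y$ and $x=v^s$. Then
\[
kx_k\le x_1+\dots+x_k\le\rho^sk^{s\gamma_+}\le\tfrac14\log(ek)\qquad(1\le k\le n).
\]
Indeed, the last inequality holds for $k=1$ and $k=n$, and as functions of $\log k$ its left side is convex and its right side is affine.

For $m=1$, Lemma~\ref{weighted} suffices because $\|v\|_\infty\le1$. For $m\ge2$, write each $\alpha$ as $\beta+e_k$ with $k$ as large as possible. This allows us to replace $\|v\|_\infty$ in \eqref{peel} by $v_{l(\beta)}$, where $l(\beta)=\max\{j:\beta_j>0\}$. Finally,
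\[
\sum_{\beta\ne0}\big(v_{l(\beta)}v^\beta\big)^s=\sum_{k=1}^nx_k^2\prod_{j\le k}\frac1{1-x_j}\le\sum_{k\ge1}\frac{\log^2(ek)}{16k^2}\sqrt{ek}=:A<\infty .
\]
H\"older's inequality and Lemma~\ref{rows} give $M_P(\rho z)\le6^m(1+A)\|P\|$, and Lemma~\ref{wiener} gives the claim with $c=1/(36(1+A))$.
\end{remark}

\end{document}
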